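\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\newcommand\br{\mathbb R}\newcommand\bc{\mathbb C}
\newcommand\g{\mathfrak g}\newcommand\h{\mathfrak h}\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}\newcommand\s{\mathfrak s}\newcommand\q{\mathfrak q}
\newcommand\rg{\mathfrak r}\newcommand\ag{\mathfrak a}\newcommand\bg{\mathfrak b}
\newcommand\cg{\mathfrak c}\newcommand\dg{\mathfrak d}\newcommand\tg{\mathfrak t}
\newcommand\sK{\mathsf K}
\newcommand\Lie{\operatorname{Lie}}\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}\newcommand\rk{\operatorname{rk}}
\newcommand\<{\langle}\renewcommand\>{\rangle}
\newtheorem{theorem}{Theorem}\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}\newtheorem{example}{Example}

\begin{document}
\title{Killing tensors on symmetric spaces of arbitrary signature}
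\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact number of functionally independent Killing tensor fields on every simply connected pseudo-Riemannian symmetric space. In dimension $n$ it is $2n-\ell$ if the space is semisimple and $2n-\ell-1$ otherwise, where $\ell$ is the rank of its semisimple quotient. In particular, every solvable symmetric space, and so every Ricci-flat one, is maximally superintegrable. In contrast with the Riemannian case, Killing tensor fields need not be functions of the Killing vector fields, and we determine when they are. We also determine when the algebra of Killing tensor fields of a product splits, and we prove that the geodesic flow of every pseudo-Riemannian symmetric space is Liouville integrable by integrals polynomial in the momenta. No classification is used.
\end{abstract}
\maketitle

\section{Introduction}

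A symmetric covariant tensor field of rank $d$ on a pseudo-Riemannian manifold $M$ can be viewed as a function on $TM$ which is a homogeneous polynomial of degree $d$ on each tangent space. It is a \emph{Killing tensor field} if this function is constant along the geodesic flow. Sums of Killing tensor fields form a graded Poisson algebra $\sK(M)$. Polynomials in the Killing vector fields are called \emph{decomposable}. If $\dim M=n$, then $\sK(M)$ contains at most $2n-1$ functionally independent elements, and the flow is \emph{maximally superintegrable} when this bound is attained.

Question~3.9 of \cite{BMMT} asks whether all Killing tensor fields on a symmetric space are decomposable. For Riemannian spaces the situation is now understood.
\begin{itemize}
\item Matveev and Nikolayevsky found indecomposable quadratic Killing tensor fields on $\mathbb HP^m$, $m\ge3$, and on $\mathbb OP^2$ \cite{MN1}. In \cite{MN2} they showed that $\sK(M)$ is the tensor product of the algebras of the de Rham factors, reduced the problem to compact spaces, and classified the quadratic fields in rank one.
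\item Dearricott and Nikolayevsky treated all ranks on $\mathbb HP^m$ \cite{DN}.
\item Jentsch \cite{J} identified the complexified algebra on the compact models with the normalisation of its decomposable subalgebra, and determined its generators.
\end{itemize}
Thus on a Riemannian symmetric space even the indecomposable fields are algebraic functions of the Killing vector fields. They give no new conservation laws.

This paper concerns metrics of arbitrary signature. Semisimple symmetric spaces have the same complexifications as compact ones, so the new case is that of a transvection group with a nontrivial radical. Such spaces are classified only under strong restrictions, such as small index \cite{CP,KO}. The closest result I know for them concerns plane waves, which carry an additional quadratic Killing tensor field; see \cite{KT} and Example~\ref{ex:cw}.

Throughout, $M$ is a connected, simply connected pseudo-Riemannian symmetric space of dimension $n\ge1$, and $\g=\h\oplus\m$ is its transvection algebra. We call $M$ semisimple, solvable or nilpotent if $\g$ is. The quotient of $\g$ by its radical is a semisimple symmetric Lie algebra, whose rank $\ell=\ell(M)$ we call the \emph{semisimple rank} of $M$. Put
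\[
\rho(M)=\begin{cases}\ell&\text{if $M$ is semisimple},\\ \ell+1&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{t:count}
The maximal number of functionally independent Killing tensor fields on $M$ is exactly $2n-\rho(M)$. Their generic common level sets are isotropic.
\end{theorem}

So the radical, however large and complicated, costs exactly one integral.

\begin{corollary}\label{c:max}
The geodesic flow of $M$ is maximally superintegrable if and only if $M$ is solvable, or semisimple of rank one. In particular, this holds if $M$ is Ricci-flat, and if $M$ is a solvable Lie group with a bi-invariant metric.
\end{corollary}

Call a Killing tensor field \emph{functionally decomposable} if, at a generic point of $TM$, its differential lies in the span of the differentials of the Killing vector fields. Let $c(M)$ be the codimension of a generic orbit of the full isotropy group in $\m=T_oM$. Let $\rk M\ge c(M)$ be the corresponding codimension for the holonomy algebra $\h$. We have $M=M_0\times M_1$, where $M_0$ is semisimple and $M_1$ has no semisimple factor (Lemma~\ref{l:split}). The next theorem answers the functional version of the above question.

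\begin{theorem}\label{t:dec}
The number of independent Killing tensor fields on $M$ exceeds the number of functionally independent Killing vector fields by $c(M)-\rho(M)$. All Killing tensor fields are functionally decomposable if and only if one of the following holds:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $M_1$ is a point;
\item $M_1$ is nilpotent and $c(M_1)=1$;
\item $\ell(M_1)=1$ and $\rk M_1=2$.
\end{enumerate}
\end{theorem}

Riemannian spaces fall under (a) or (b). Outside (a)--(c), the answer to \cite[Question~3.9]{BMMT} is always negative, and the excess $c-\rho$ can be arbitrarily large (Example~\ref{ex:tm}). We also obtain the sharp form of the product theorem \cite[Theorem~1]{MN2}.

\begin{theorem}\label{t:prod}
For two symmetric spaces $M$ and $M'$ as above, we have $\sK(M\times M')=\sK(M)\otimes\sK(M')$ if and only if at least one of them is semisimple.
\end{theorem}

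By Theorem~\ref{t:count}, the geodesic flow is always integrable in the noncommutative sense. The Mishchenko--Fomenko conjecture, one of the motivations of \cite{MN2}, predicts that such a flow also has $n$ commuting polynomial integrals; see \cite{BJ}. For Riemannian symmetric spaces this is classical \cite{Mi}. It holds in every signature.

\begin{theorem}\label{t:liouville}
There are $n$ functionally independent, Poisson commuting, decomposable elements of $\sK(M)$.
\end{theorem}

On a compact symmetric space, a generic geodesic is dense in a flat torus, and this constrains all continuous integrals. The proof of Theorem~\ref{t:count} uses a Zariski closure in place of that closure. Since $\g$ need not be algebraic, we take it in an algebraic symmetric space of possibly larger dimension. The geodesic symmetry then allows us to pass from rational integrals to polynomial ones. The proof of Theorem~\ref{t:liouville} adapts Sadetov's reduction along the nilradical \cite{Sad}. His theorem concerns generic coadjoint orbits and does not apply directly, because the moment map of $M$ may take only singular values.

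\begin{remark}
The results above do not give generators of $\sK(M)$, and they do not decide which spaces in cases (b) and (c) have only decomposable Killing tensor fields. Nor do they settle the Mishchenko--Fomenko conjecture for homogeneous spaces which are not symmetric.
\end{remark}

\section{Preliminaries}

\subsection{Killing tensor fields}\label{ss:kt}
Write $M=G/H$, where $G$ is simply connected with Lie algebra $\g$ and $H$ is connected. Then $TM=G\times_H\m$, and the geodesic flow is $[g,X]\mapsto[g\exp tX,X]$. The \emph{horizontal lift} of $Y\in\m$ at $[g,X]$ is the velocity of the curve $[g\exp tY,X]$ at $t=0$. Horizontal subspaces are Lagrangian. The Killing tensor fields of a given rank are analytic and form a finite-dimensional $G$-module. (See \cite[Section~2.1]{MN2}; the signature plays no role.)

The Killing vector fields form the Lie algebra $\tilde\h\oplus\m$, where the full isotropy algebra $\tilde\h\supset\h$ acts on $\g$ by derivations. At $[e,X]$, the differentials of the fields from $\m$ have the horizontal subspace as their common kernel. The derivative of the field $A\in\tilde\h$ along the horizontal lift of $Y$ is $\<AY,X\>$. Hence the common kernel for all Killing vector fields is the horizontal lift of $(\tilde\h X)^\perp\subset\m$. For generic $X$ it has dimension $c(M)$.

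\subsection{Symmetric spaces}\label{ss:sym}
We have $\h=[\m,\m]$, and $\h$ acts faithfully on $\m$. Let $\sigma$ denote the involution of $\g$ and of $G$. The metric extends to a nondegenerate, $\ad$-invariant and $\sigma$-invariant form $\<\cdot,\cdot\>$ on $\g$ \cite{CP}. It follows that $\rk M$ is the least dimension of the centraliser in $\m$ of an element of $\m$.

Let $\rg$ be the radical of $\g$ and $\n$ its largest nilpotent ideal, so that $[\g,\rg]\subset\n$. Put $\s=\g/\rg=\h_\s\oplus\m_\s$, and denote by $x$ the image of $X\in\m$ in $\m_\s$. As $\m$ generates $\g$, the space $M$ is solvable exactly when $\ell=0$.

We use the following facts from \cite{KR}. The Cartan subspaces of $\m_{\s,\bc}$ are conjugate under the group of $\h_{\s,\bc}$. They are Lie algebras of tori of dimension $\ell$, and generic orbits in $\m_{\s,\bc}$ have codimension $\ell$. A generic $x$ lies in a Cartan subspace $\ag$, which is its centraliser in $\m_{\s,\bc}$ and is central in its centraliser in $\s_\bc$. The invariant polynomials of $\s$ restrict to $\ell$ independent functions on $\ag$.

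\begin{lemma}\label{l:split}
We have $M=M_0\times M_1$, where $M_0$ is semisimple and the transvection algebra of $M_1$ has no nonzero semisimple ideal. If $M=M_1$, then $\rg^\perp\subset\n^\perp\subset\n$.
\end{lemma}
\begin{proof}
Let $\g_0$ be the largest semisimple ideal and $\g_1$ its centraliser. Then $\g=\g_0\oplus\g_1$. Both ideals are $\sigma$-stable, and they are orthogonal because $\g_0=[\g_0,\g_0]$. This gives the splitting.

Suppose $\g_0=0$, and let $\cg=[\g,\rg]^\perp$, which is the centraliser of $\rg$. The radical $\cg\cap\rg$ of the ideal $\cg$ is central in it. So $[\cg,\cg]$ is a semisimple ideal of $\g$, and is zero. Hence $\n^\perp\subset\cg\subset\n$.
\end{proof}

A point of an irreducible complex variety is \emph{very general} if it avoids a suitable countable union of proper closed subvarieties. Almost every real vector $X\in\m$ is very general in $\m_\bc$.

\section{Zariski closures of geodesics}\label{s:closure}

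We refer to \cite{Bor} for standard facts on algebraic groups. Regard $Q=(\g/[\g,\g])_\bc$ as a unipotent algebraic group, and let $\upsilon:G\to Q$ be the natural homomorphism. Since $\h\subset[\g,\g]$, we have $\upsilon\sigma=-\upsilon$. Let $\pi:G\to\mathrm{GL}(E)$ be a finite-dimensional complex representation which is faithful on $\g_\bc$. By Ado's theorem, any given representation is a summand of such a $\pi$.

The \emph{envelope} defined by $\pi$ is the Zariski closure $\hat G$ of the image of
\[
G\to\mathrm{GL}(E)\times\mathrm{GL}(E)\times Q,\qquad g\mapsto(\pi(g),\pi(\sigma g),\upsilon(g)).
\]
It is connected. Interchanging the first two factors and negating the third extends $\sigma$ to $\hat G$. Its Lie algebra $\hat\g$ contains $\g_\bc$, and by Chevalley's theorem
\[
\g':=[\hat\g,\hat\g]=[\g_\bc,\g_\bc].
\]

The group $\hat G/[\hat G,\hat G]$ is the product of a torus $T$ and a vector group $U$. By density, the linear map $\g_\bc/\g'\to U$ is onto. Its composition with $U\to Q$ is bijective, so $U=Q$. Therefore
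\begin{equation}\label{eq:graph}
\g_\bc/\g'\subset\hat\g/\g'=\tg\oplus Q\quad\text{is the graph of a linear map }\tau:Q\to\tg,
\end{equation}
where $\tg=\Lie T$. Again by density, $\tau(Q)$ is not contained in the Lie algebra of a proper subtorus, and $\sigma$ acts on $\tg\oplus Q$ as $-1$. So the eigenspace decomposition of $\sigma$ is
\[
\hat\g=\h_\bc\oplus\hat\m,\qquad \dim\hat\m=n+\dim T.
\]

For $X\in\m_\bc$, let $\Gamma_X\subset\hat G$ be the Zariski closure of $\exp\bc X$. Since $\sigma$ inverts $\Gamma_X$, we have $\Lie\Gamma_X\subset\hat\m$.

\begin{lemma}\label{l:hull}
For very general $X\in\m_\bc$ we have $\dim\Gamma_X=\dim T+\rho(M)$ and
\[
\Lie\Gamma_X\cap\m_\bc=\bg_X+\bc X,\qquad\dim(\bg_X+\bc X)=\rho(M).
\]
Here $\bg_X\subset\g'$ consists of semisimple elements and projects isomorphically onto the Cartan subspace containing $x$.
\end{lemma}
\begin{proof}
Let $S$ be the quotient of $\hat G$ by its radical, so that $\Lie S=\s_\bc$. The identity component of the kernel of $\hat G\to S\times T$ is the unipotent radical of $\hat G$. The image of $X$ in $\s_\bc\oplus\tg$ is $(x,\tau(v))$, where $v$ is its image in $Q$. The map $X\mapsto(x,v)$ is onto $\m_{\s,\bc}\oplus Q$, because $\s=[\s,\s]$.

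Fix a Cartan subspace $\ag$, with torus $A\subset S$. For each nontrivial character $\chi$ of $A\times T$, the equation $d\chi(x,\tau(v))=0$ defines a proper subspace of $\ag\oplus Q$. By a dimension count, the union of its conjugates is not Zariski dense in $\m_{\s,\bc}\oplus Q$. There are countably many characters. So for very general $X$, after a conjugation, the image of $\Gamma_X$ in $S\times T$ is the whole of $A\times T$.

Let $\Gamma_s$ be the maximal torus of $\Gamma_X$. By the Jordan decomposition, $\Lie\Gamma_X=\Lie\Gamma_s+\bc X$, and the sum is direct unless $X$ is semisimple in $\hat\g$. By the above, $\Lie\Gamma_s$ maps isomorphically onto $\ag\oplus\tg$. Let $\bg_X$ be the preimage of $\ag$. A torus maps trivially to $Q$, so \eqref{eq:graph} gives
\[
\Lie\Gamma_s\cap\g_\bc=\Lie\Gamma_s\cap\g'=\bg_X.
\]
As $X\in\m_\bc$, it follows that $\Lie\Gamma_X\cap\m_\bc=\bg_X+\bc X$.

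It remains to show that the constructible set of semisimple elements of $\m_\bc$ is Zariski dense only if $M$ is semisimple; the converse is contained in Subsection~\ref{ss:sym}. Suppose that it contains a dense open set. Then $\m$ maps to zero in $Q$, so $\g=[\g,\g]$. Hence $\hat\g=\g_\bc$, and $\rg_\bc$ is the Lie algebra of the unipotent radical.

Two semisimple elements which agree modulo the unipotent radical are conjugate. So $\<X+Y,X+Y\>=\<X,X\>$ for generic, and then for all, $X\in\m$ and $Y\in\m\cap\rg$. As the metric is nondegenerate, $\m\cap\rg=0$. Then the ideal $\rg$ lies in $\h$ and commutes with $\m$, so $\rg=0$.
\end{proof}

\section{Polynomial integrals. Proof of Theorem~\ref{t:count}}

Let $\hat H$ be the fixed point group of $\sigma$ in $\hat G$. The variety $\hat G/\hat H$ is affine. Indeed, it is an orbit of the action $g\cdot y=gy\sigma(g)^{-1}$ on the closed set $\{y\in\hat G:\sigma(y)=y^{-1}\}$. Comparing tangent spaces shows that all orbits in this set are open, and hence closed.

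The group $\hat H$ preserves $\m_\bc$, since $\g_\bc$ is an ideal of $\hat\g$. So
\[
V=\hat G\times_{\hat H}\m_\bc
\]
is a smooth, irreducible affine variety. It carries the algebraic vector field
\[
(\xi f)(g,X)=\tfrac{d}{dt}\big|_{t=0}f(g\exp tX,X).
\]
The natural map $TM\to V$ is linear on the fibres and takes the geodesic flow to the flow of $\xi$. Thus if $f\in\bc[V]$ and $\xi f=0$, the real and imaginary parts of the pullback of $f$ belong to $\sK(M)$.

For a general vector field, a rational integral need not be a ratio of regular ones. For $\xi$ this is forced by the geodesic symmetry.

\begin{lemma}\label{l:regular}
Every rational first integral of $\xi$ is a ratio of two first integrals from $\bc[V]$.
\end{lemma}
\begin{proof}
If $\xi\varphi=0$, then the ideal $I=\{f\in\bc[V]:f\varphi\in\bc[V]\}$ is nonzero and $\xi$-stable. We must find a nonzero element of $I$ annihilated by $\xi$.

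View $\bc[V]$ as a subalgebra of $\bc[\hat G]\otimes\bc[\m_\bc]$. Let $B=\bc[\m_\bc]^{\hat H}\subset\bc[V]$, and let $F$ be its field of fractions. Note that $\xi B=0$. Take a nonzero $f\in I$. It lies in $W\otimes\bc[\m_\bc]$ for a finite-dimensional subspace $W\subset\bc[\hat G]$ stable under right translations. On this module, $\xi$ acts by the matrix of $X$ on $W$, whose characteristic polynomial has coefficients in $B$. Hence the $F$-span $P$ of the functions $\xi^jf$, $j\ge0$, is finite-dimensional.

Put $(\theta f)(g,X)=f(\sigma g,X)$. This is a $B$-linear automorphism of $\bc[V]$, and $\xi\theta=-\theta\xi$. The $F$-span $P'$ of the products $P\cdot\theta P$ is finite-dimensional, $\xi$-stable, and contained in $FI$.

Let $k$ be an algebraic closure of $\bc(\m_\bc)$. Extend $\xi$ and $\theta$ $k$-linearly to the integral domain $k[\hat G]$. The space $kP$ contains an eigenvector $p$ of $\xi$, say $\xi p=\lambda p$. Then $\xi\theta p=-\lambda\theta p$, and so $\xi$ annihilates the nonzero element $p\,\theta p$ of $kP'$.

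Thus $\xi$ is not surjective on $kP'$. It is therefore not surjective on $P'$, and has a nonzero kernel there. Multiplying an element of this kernel by a suitable element of $B$ gives the required element of $I$.
\end{proof}

\begin{proposition}\label{p:kernel}
Fix an envelope. For almost every $X\in\m$, the common kernel of the differentials of all Killing tensor fields at $[e,X]$ is the horizontal lift of a subspace $\dg_X\subset\m$ whose complexification is $\bg_X+\bc X$.
\end{proposition}
\begin{proof}
We use the following theorem of Bonnet \cite{Bon}. If the very general trajectory of an algebraic vector field on an irreducible complex variety $V$ has Zariski closure of dimension $p$, then there are $\dim V-p$ independent rational first integrals.

The trajectory of $\xi$ through $[g,X]$ has the same closure as $[g\Gamma_X,X]$. Its dimension is $\dim\Gamma_X$, since $\Lie\Gamma_X\subset\hat\m$. By Lemmas~\ref{l:hull} and~\ref{l:regular}, the differentials of the regular first integrals therefore have a common kernel of dimension $\dim T+\rho(M)$ on a dense open subset of $V$. This subset can be taken $\hat G$-stable, so it contains $[e,X]$ for generic $X$.

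That kernel contains the horizontal lift of $\Lie\Gamma_X$, and so equals it for very general $X$. The complexified differential of $TM\to V$ at $[e,X]$ is the inclusion $\m_\bc\oplus\m_\bc\to\hat\m\oplus\m_\bc$. Hence the complexified common kernel for $\sK(M)$ is contained in the horizontal lift of
\[
\Lie\Gamma_X\cap\m_\bc=\bg_X+\bc X.
\]

It remains to show that this kernel has dimension at least $\rho(M)$. For each $d$, choose an envelope $\hat G_d$ whose defining representation contains the complexified module of Killing tensor fields of rank at most $d$. For such a field $K$, the function
\[
g\mapsto K([g,X])=(g^{-1}K)([e,X])
\]
extends to a regular function on $\hat G_d$. It is invariant under right translation by $\exp\br X$, and so by the Zariski closure of this group. Apply Lemma~\ref{l:hull} to $\hat G_d$. It follows that for almost every $X$, the fields of rank at most $d$ have a common kernel of dimension at least $\rho(M)$. These kernels form a decreasing sequence of finite-dimensional spaces, so the same bound holds for their intersection.
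\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
By Proposition~\ref{p:kernel} and $G$-invariance, the differentials of the elements of $\sK(M)$ span a space of dimension $2n-\rho(M)$ at a dense set of points of $TM$. By semicontinuity, this dimension is nowhere larger. The common kernel is horizontal, and hence isotropic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:max}]
We have $\rho=1$ exactly in the two stated cases. The Ricci tensor is $-\frac12$ times the restriction to $\m$ of the Killing form of $\g$. If it vanishes, then so does the whole Killing form, by invariance and because $\h=[\m,\m]$. Then $\g$ is solvable by Cartan's criterion. The transvection algebra of a Lie group is a subquotient of the sum of two copies of its Lie algebra, so it is solvable if the group is.
\end{proof}

\begin{example}\label{ex:cw}
The Cahen--Wallach metric $2\,du\,dv+\sum a_ix_i^2\,du^2+\sum dx_i^2$ is solvable. Let $\mathcal E$ be the squared length of the velocity. Along a geodesic, $\dot u$ is constant and the derivative of $2v\dot u+\sum x_i\dot x_i$ is $\mathcal E$. This gives the Killing tensor field
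\[
\dot u\Big(2v\dot u+\sum x_i\dot x_i\Big)-u\,\mathcal E,
\]
which is known for plane waves; see \cite{KT}.
\end{example}

\begin{example}\label{ex:tm}
Let $M'$ be an irreducible Riemannian symmetric space of rank $\ell$, and let $M=TM'$ with the complete lift metric. This is a symmetric space of semisimple rank $\ell$, whose geodesics are the Jacobi fields $y$ along the geodesics $\gamma$ of $M'$.

Let $I_1,\dots,I_\ell$ be independent homogeneous invariants of the isotropy representation of $M'$. The fields $\operatorname{grad}I_j(\dot\gamma)$ are parallel along $\gamma$ and are annihilated by the Jacobi operator. So the functions $u_j=\<y,\operatorname{grad}I_j(\dot\gamma)\>$ are affine in time, and
\[
u_i\dot u_j-u_j\dot u_i
\]
are Killing tensor fields on $M$.

The gradients of the $I_j(\dot\gamma)$ in $\m$ lie in $(\tilde\h X)^\perp$. Moving along their horizontal lifts translates $y$ by the vectors $\operatorname{grad}I_j(\dot\gamma)$. This fixes all Killing vector fields and all $\dot u_j$, and changes $(u_1,\dots,u_\ell)$ arbitrarily. Hence $\ell-1$ of the above fields are independent of the Killing vector fields and of each other.
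\end{example}

\section{Structural results. Proof of Theorem~\ref{t:dec} and Theorem~\ref{t:prod}}

\subsection{Functional decomposability}

\begin{proof}[Proof of Theorem~\ref{t:dec}]
The first assertion follows from Theorem~\ref{t:count} and Subsection~\ref{ss:kt}. It remains to decide when $c(M)=\rho(M)$.

Derivations preserve the ideals $\g_0$ and $\g_1$, and are inner on $\g_0$. So $c(M)=\ell(M_0)+c(M_1)$. This settles case (a). It also allows us to assume that $M=M_1$, in which case the condition is $c=\ell+1$. It holds in case (b). It holds in case (c) as well, since then $2=\rho\le c\le\rk M=2$. We now assume that $c=\ell+1$ and show that (b) or (c) holds.

Suppose that $\ell=0$. The invariant polynomials $\operatorname{Tr}(\ad X)^{2j}$ on $\m$ are then constant multiples of $\<X,X\>^j$. By Lie's theorem, they are unchanged under translation by $[\h,\m]$. If one of them were nonzero, nondegeneracy would give $[\h,\m]=0$. Then $\g$ would be abelian, a contradiction. The traces of odd powers vanish because $\sigma X=-X$. So all roots of the solvable algebra $\g$ vanish on $\m$. They also vanish on $\h\subset[\g,\g]$, and $\g$ is nilpotent.

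Suppose that $\ell\ge1$. For almost every $X$ we have $(\tilde\h X)^\perp=\dg_X$. Derivations of $\g$ induce inner derivations of $\s$, so the invariant polynomials of $\s$ pull back to $\tilde\h$-invariant functions on $\m$. Their gradients span an $\ell$-dimensional subspace of $\dg_X\cap\rg^\perp$. But $\rg^\perp\subset\rg$ by Lemma~\ref{l:split}, and $\dg_X\cap\rg$ is a line by Lemma~\ref{l:hull}. Hence $\ell=1$, and
\begin{equation}\label{eq:jordan}
X=Y+Y',\qquad Y\in\bg_X,\quad Y'\in\rg^\perp_\bc,\quad[Y,Y']=0.
\end{equation}

The $\g$-module $\rg^\perp$ is isomorphic to $\s^*$, so it lies in $[\g,\g]$. By \eqref{eq:jordan}, $\g=[\g,\g]$. Thus $\hat\g=\g_\bc$, all elements of $\rg_\bc$ are nilpotent, and \eqref{eq:jordan} is the Jordan decomposition. The property that the nilpotent part lies in $\rg^\perp_\bc$ is constructible and $\hat H$-invariant. So it holds on an $\hat H$-stable dense open subset of $\m_\bc$.

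Fix $Y$ as in \eqref{eq:jordan}, and let $\m_Y$ be its centraliser in $\m_\bc$. Then
\[
\m_Y=\bc Y\oplus(\m_Y\cap\rg_\bc),\qquad\m_\bc=\m_Y\oplus[\h_\bc,Y].
\]
The second equality shows that $\hat H\m_Y$ is dense in $\m_\bc$. So a generic element of $\m_Y$ has its nilpotent part in $\rg_\bc^\perp$. By the first equality, this means that $\m_Y\cap\rg_\bc\subset\rg^\perp_\bc$. Since $\rg^\perp\cong\s^*$ and $\ell=1$, the space $\m_Y\cap\rg^\perp_\bc$ is a line. Therefore $2=c\le\rk M\le\dim\m_Y=2$, which is case (c).
\end{proof}

\subsection{Products}

\begin{proof}[Proof of Theorem~\ref{t:prod}]
If neither factor is semisimple, then $\rho(M\times M')=\rho(M)+\rho(M')-1$. By Theorem~\ref{t:count}, the product has a Killing tensor field which is functionally independent of $\sK(M)\otimes\sK(M')$.

If one factor is semisimple, then $\rho$ is additive. The obvious inclusion $\dg_{(X,X')}\subset\dg_X\oplus\dg_{X'}$ is therefore an equality for almost all $(X,X')$. In particular, $\dg_{(X,X')}$ contains $(X,0)$ and $(0,X')$. So every $K\in\sK(M\times M')$ is preserved by the geodesic flow of each factor separately.

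Thus the functions $K(\cdot,w')$, $w'\in TM'$, lie in a finite-dimensional subspace of $\sK(M)$. Expanding in a basis of this subspace, we write $K=\sum K_i\otimes K_i'$. Each $K'_i$ is a linear combination of finitely many functions $K(w,\cdot)$, $w\in TM$, and so belongs to $\sK(M')$.
\end{proof}

\section{Proof of Theorem~\ref{t:liouville}}

By Lemma~\ref{l:split}, we may treat $M_0$ and $M_1$ separately.

Identify $\g^*$ with $\g$. The moment map $\mu([g,X])=\Ad_gX$ is Poisson, up to a sign, for the bracket
\[
\{f,f'\}(\zeta)=\omega_\zeta(\nabla f,\nabla f'),\qquad\omega_\zeta(L,L')=\<[L,L'],\zeta\>.
\]
The pullbacks of polynomials on $\g$ are decomposable elements of $\sK(M)$.

Let $Z\subset\g$ be the Zariski closure of $\mu(TM)$. It is irreducible, and its complexification is the closure of $\Ad(\hat G)\m_\bc$. By the dimension formulas of Lemma~\ref{l:hull}, $\hat\m=\m_\bc+\Lie\Gamma_X$, and so $[\hat\m,X]=[\m_\bc,X]$. Put $r=\rk M$. For almost every $X\in\m$ we obtain
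\begin{equation}\label{eq:Z}
T_XZ=\m\oplus[\m,X],\qquad\dim Z=2n-r,\qquad\rk\omega_X=2(n-r).
\end{equation}
In particular, $\mu$ is generically a submersion to $Z$. It suffices to find $n$ independent commuting polynomials on $Z$.

\smallskip
Suppose that $M$ is semisimple. We use the completeness theorem for the argument shift \cite{Bol}. If $X$ is semisimple and $a\in\g$ is generic, then the commuting polynomials $I(\zeta+\lambda a)$, with $I$ invariant and $\lambda\in\br$, give $\frac12\dim\Ad(G)X$ independent functions on the orbit of $X$. For generic $X\in\m$ this number is $n-r$. The invariants themselves supply $r=\ell$ further independent functions on $Z$.

\smallskip
From now on $M=M_1$, so that $\n^\perp\subset\n$. Let $N=\exp\ad\n$, a unipotent algebraic group. Let $Z_\n$ be the Zariski closure of the image of $Z$ in $\n^*=\g/\n^\perp$. For $\zeta\in\g$ with image $\eta\in\n^*$, put
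\[
\q_\eta=\{L\in\g:\omega_\zeta(L,\n)=0\}=\{L\in\g:[L,\zeta]\in\n^\perp\}.
\]
This is the stabiliser of $\eta$ in $\g$. The next lemma is the place where the symmetry is used.

\begin{lemma}\label{l:heis}
For generic $\eta\in Z_\n$ and $L,L'\in\q_\eta$, the function $\zeta\mapsto\omega_\zeta(L,L')$ is constant on each irreducible component of the fibre of $Z\to Z_\n$ over $\eta$.
\end{lemma}
\begin{proof}
We must show that $[\q_\eta,\q_\eta]$ is orthogonal to $T_\zeta Z\cap\n^\perp$ for generic $\zeta$. By equivariance, we can take $\zeta=X\in\m$ generic. Then $\q=\q_\eta$ is $\sigma$-stable, say $\q=\q_\h\oplus\q_\m$. By \eqref{eq:Z},
\[
T_XZ\cap\n^\perp=(\m\cap\n^\perp)\oplus[\q_\m,X].
\]

Since $\n^\perp\subset\rg$, the image of $\q$ in $\s$ centralises $x$. The image of $\q_\m$ lies in the Cartan subspace, which is central in that centraliser. As $\g/\n$ is the direct sum of $\s$ and a central ideal, we get $[\q,\q_\m]\subset\n$. This subspace is orthogonal to $\n^\perp$.

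The remaining part $[\q_\h,\q_\h]$ is orthogonal to $\m$. By invariance and the Jacobi identity,
\[
\<[\q_\h,\q_\h],[\q_\m,X]\>\subset\<[\q_\h,[\q_\h,\q_\m]],X\>\subset\omega_X(\q,\n)=0.\qedhere
\]
\end{proof}

We use the following properties of actions of unipotent groups \cite{Ros}. Rational invariants separate generic orbits, and there is a rational cross-section. Every nonzero stable ideal of regular functions contains a nonzero invariant. Gradients of functions on $Z$ are understood modulo $(T_\zeta Z)^\perp$, which lies in $\ker\omega_\zeta$. We construct two commuting families.

\smallskip
\emph{The first family.} Choose ideals $\n_1\subset\n_2\subset\dots\subset\n$ of $\n$ with $\dim\n_i=i$. For each $i$, take all $\n_i$-invariant polynomials on the closure of the projection of $Z$ to $\n_i^*$. They commute on $Z$ with all polynomials in $\n_i$, and so the union of these sets over all $i$ is commutative. At a generic $\zeta$, their gradients span
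\[
D_0=\sum_i\ker(\omega_\zeta|_{\n_i}).
\]
By Vergne's lemma \cite[Lemma~1.12.3]{Dix}, this is a maximal isotropic subspace of $\n$. In particular, it contains $\n\cap\q_\eta$.

\smallskip
\emph{The second family.} For generic $\eta\in Z_\n$, consider the functions $\<L,\cdot\>+\text{const}$, with $L\in\q_\eta$, on the affine fibre of $\g\to\n^*$ over $\eta$. They form an $N$-equivariant vector bundle. The stabiliser of $\eta$ in $N$ is connected, and it acts trivially on these functions since $\omega_\zeta(\n,\q_\eta)=0$. Translating a frame from a rational cross-section, we obtain $N$-invariant rational sections $l_1,\dots,l_m$ which span the generic fibre. We may take them real.

Regard the $l_i$ as rational functions on $Z$. They commute with every element of the field $\br(Z_\n)$. Their gradients lie in $\q_\eta$ and span it modulo $\n\cap\q_\eta$. Along a fibre these gradients change only by elements of $\n\cap\q_\eta$, which is contained in the kernel of $\omega_\zeta|_{\q_\eta}$.

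By Lemma~\ref{l:heis}, the brackets $c_{ij}=\{l_i,l_j\}$ are therefore algebraic over $\br(Z_\n)$. Being $N$-invariant, they are algebraic over $F_0=\br(Z_\n)^N$. So $F_1=F_0[c_{ij}]$ is a field. Its elements commute with each other, with $\br(Z_\n)$, and with all the $l_i$.

Choose a basis $(f_{a1},\dots,f_{am})$, $a=1,2,\dots$, of a maximal isotropic subspace of $F_1^m$ for the skew-symmetric matrix $(c_{ij})$. The functions $l'_a=\sum_if_{ai}l_i$ commute with each other and with the first family. Their gradients, together with $\n\cap\q_\eta$, span a maximal isotropic subspace $D_1$ of $\q_\eta$.

Each $l'_a$ is $N$-invariant and lies in $\br(Z_\n)\,\br[Z]$. Its denominators in $\br[Z_\n]$ form a nonzero $N$-stable ideal. Multiplying by a nonzero invariant from this ideal, we make $l'_a$ polynomial. This changes neither the commutativity nor $D_1$.

\smallskip
\emph{Completeness.} We claim that $D_0+D_1$ is maximal isotropic in $\g$. Suppose that $\omega_\zeta(L,D_0+D_1)=0$. As $D_0$ is maximal isotropic in $\n$, there is $L_0\in D_0$ with $\omega_\zeta(L-L_0,\n)=0$. Then $L-L_0$ lies in $\q_\eta$ and is $\omega_\zeta$-orthogonal to $D_1$. So it lies in $D_1$, which proves the claim.

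By \eqref{eq:Z}, the number of independent functions on $Z$ in the two families is
\[
\dim(D_0+D_1)-\operatorname{codim}Z=\big(\dim\g-(n-r)\big)-\big(\dim\g-(2n-r)\big)=n.
\]
This completes the proof of Theorem~\ref{t:liouville}.\qed

\end{document}
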